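\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{re}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\MD}{MD}

\begin{document}
\title[A short proof of the classification of global solutions]{A short proof of the classification of global solutions to the fully nonlinear obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Li that classifies global solutions to the fully nonlinear obstacle problem, including its description of the blow-down and of the cross sections of an unbounded coincidence set. The proof rests on a lower bound for nonnegative directional derivatives, an explicit barrier, and a Liouville lemma. It needs no parametrization of the solutions with compact coincidence sets and no induction on the dimension, and it applies to operators of class $C^1$.
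\end{abstract}
\maketitle

\section{Introduction}

A \emph{global solution} to the fully nonlinear obstacle problem is a function $u\in C(\R^n)$ that satisfies, in the viscosity sense,
\begin{equation}\label{eq:obstacle}
\left\{\begin{aligned}
u\geq 0,\quad F(D^2u)&\leq 1 &&\text{in }\R^n,\\
F(D^2u)&=1 &&\text{in }\{u>0\}.
\end{aligned}\right.
\end{equation}
Here $F$ is a convex or concave function of a symmetric $n\times n$ matrix, subject to three conditions:

\smallskip
\noindent (H1) there are $0<\lambda\leq\Lambda$ with $\lambda\|N\|\leq F(M+N)-F(M)\leq\Lambda\|N\|$ for all $N\geq0$;

\noindent (H2) $F(0)=0$;

\noindent (H3) $F$ is of class $C^1$.
\smallskip

We write $K=K(u):=\{u=0\}$ for the coincidence set and $\Omega:=\{u>0\}$. Their common boundary $\Gamma(u)$ is the free boundary. For the local theory of \eqref{eq:obstacle}, see \cite{Lee,LS,FiS}.

When $F$ is the trace, all global solutions are known. Compact coincidence sets with interior points are ellipsoids \cite{Di,DF,FrS}, and \cite{EW} contains a short proof. The unbounded case was settled by Sakai \cite{Sa} in the plane and, after the work \cite{ESW} in high dimensions, by Eberle--Figalli--Weiss \cite{EFW} in general.

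For convex $F\in C^1$ and $n\geq3$, Eberle--Yu \cite{EY} parametrized the solutions with compact coincidence sets. Cao--Li \cite{CL} then classified all global solutions for convex $F\in C^{1,\alpha}$. More recently, Beretti--Do--Jentzen--Kuckuck \cite{BDJK} treated convex $F\in C^1$ by a different argument, which also gives an algebraic rate of convergence to the blow-down. Their main statements \cite[Theorem 1.1, Corollary 1.2]{BDJK} do not include the asymptotic shape of the cross sections, which is part of (iv)(c) below.

Our purpose is to give a short proof of the whole classification theorem \cite[Theorem 1.2]{CL}. It is phrased in terms of two classes of solutions.

\begin{defn}
A global solution $u$ belongs to $\mathcal G_c$ if $K(u)$ is compact. It belongs to $\mathcal G_\infty$ if $n\geq2$ and exactly one unit vector $e$ satisfies $u(\cdot+te)\leq u$ for all $t>0$.
\end{defn}

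\begin{thm}\label{thm:main}
Suppose that $F$ is convex and satisfies (H1)--(H3). Every global solution $u$ with $\Gamma(u)\neq\emptyset$ is convex and falls under one of the following cases.

(i) $K=\{x_0\}$ and $u(x)=\frac12(x-x_0)^TA(x-x_0)$ with $A>0$.

(ii) $u\in\mathcal G_c$, the set $K$ has interior points, and $\partial K$ is of class $C^{1,\alpha}$ for some $\alpha\in(0,1)$.

(iii) $n=1$ and, after an isometry, $u(x)=\frac\gamma2x_+^2$, where $F(\gamma)=1$ and $1/\Lambda\leq\gamma\leq1/\lambda$.

(iv) $u\in\mathcal G_\infty$ and, after a translation and a rotation, the following hold.

\quad(a) $0\in K\subseteq\{x_n\leq0\}$, and $\partial_nu>0$ in $\Omega$.

\quad(b) There is a unique symmetric $(n-1)\times(n-1)$ matrix $A_{n-1}$ such that, for every $\alpha\in(0,1)$,
\[
r^{-2}u(rx)\to\tfrac12x'^TA_{n-1}x'\quad\text{in }C^{1,\alpha}_{loc}(\R^n)\quad\text{as }r\to\infty.
\]
This matrix is positive definite, and $F(A_{n-1}\oplus0)=1$.

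\quad(c) The cross sections $K_t:=\{x'\in\R^{n-1}:(x',-t)\in K\}$ satisfy
\begin{equation}\label{eq:limits}
\diam K_t\to\infty,\qquad\frac{\diam K_t}{t}\to0,\qquad\frac{\diam K_t}{\MD(K_t)}\to C_*\qquad\text{as }t\to\infty,
\end{equation}
where $\MD$ is the minimal width in $\R^{n-1}$ and $C_*<\infty$ depends only on $F$ and $A_{n-1}$.

(v) There is a unit vector $e$ such that $u(\cdot+te)=u$ for all $t\in\R$.
\end{thm}

The same proof covers the concave version \cite[Theorem 1.5]{CL}.

\begin{thm}\label{thm:concave}
The conclusions of Theorem \ref{thm:main} remain true if $F$ is concave and satisfies (H1)--(H3), provided that $u$ is assumed to be convex.
\end{thm}

\begin{re}
In case (iv) we also recover an algebraic rate in (b), as in \cite{BDJK}. For $n\geq3$ we show that $K_t/\diam K_t$ converges to a convex body determined by $F$ and $A_{n-1}$. The other result of Cao--Li, their parametrization of $\mathcal G_c$ \cite[Theorem 1.3]{CL}, is neither used nor reproved here.
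\end{re}

The substance of the theorem is case (iv), and the proof is shortened in three places.

\emph{The direction of $K$ and the growth of its cross sections.} Lemma \ref{lem:lower} bounds every nonnegative derivative of $u$ from below by the distance to $K$, at all scales. Combined with a classical maximum principle argument \cite{Ca}, it shows that any two such derivatives are proportional. Integrated along a line, it shows that $\diam K_t\to\infty$. In \cite{CL} the first fact is obtained from an iteration in the style of \cite{DS} and an enlargement of the cone of monotonicity. The second is obtained from an induction, expansions at infinity, and a separate argument in the plane. In \cite{BDJK} the first fact uses a half-space theorem from \cite{FiS} and positive harmonic functions outside a cone. The idea of comparing nonnegative derivatives by a boundary Harnack inequality is not new; see \cite{CRS} and \cite[Section 4]{CL}.

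\emph{The blow-down.} The order of the steps is that of \cite[Section 7]{BDJK}: sublinear growth of $\partial_nu$, then a rate of convergence, then nondegeneracy by means of limits of normalized derivatives. Here the first step follows from one explicit barrier and the second from Taylor's formula, with no approximation lemma. In the third, convexity takes the place of the sign criterion of \cite[Section 5]{BDJK}.

\emph{The shape of the cross sections.} As in \cite[Lemma 5.6]{CL}, we rescale $u$ around a cross section and compare the limit with the blow-down. We observe that the limit lies below the blow-down everywhere, and that this inequality and the diameter of its coincidence set already determine it (Lemma \ref{lem:unique}). The proof reuses the two lemmas needed for the blow-down, and it removes the dependence on \cite{EY} and \cite[Theorem 1.3]{CL}.

\medskip
\textbf{Notations}

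(1) $x=(x',x_n)\in\R^{n-1}\times\R$. The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$.

(2) $u_r(x):=r^{-2}u(rx)$ and $d(x):=\dist(x,K)$.

(3) $\partial_eu:=e\cdot\nabla u$ for every $e\in\R^n$, not necessarily of unit length.

(4) $M\oplus0$ is the matrix $M$ bordered by a last row and column of zeros.

(5) For $E\subset\R^m$, $\MD(E)$ is the least width of a slab in $\R^m$ that contains $E$.

(6) A \emph{linear equation} is an equation $a^{ij}(x)\partial_{ij}w=0$, understood in the viscosity sense, with continuous coefficients and $\lambda I\leq(a^{ij})\leq\Lambda I$.

(7) A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. Other positive constants $c,C$ may depend on the functions and directions under discussion, but not on the point or the scale.

\medskip
Section 2 contains standard facts and two lemmas on linear equations. In Section 3 we prove (iv)(a) and the first two limits in \eqref{eq:limits}. Section 4 treats the blow-down and the third limit, and concludes the proofs.

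\section{Preliminaries}

From now on $F$ is convex or concave and satisfies (H1)--(H3). We use the following tools from \cite{CC}: stability of viscosity solutions, the weak and strong maximum principles, the Krylov--Safonov Harnack inequality and H\"older estimate, and the Evans--Krylov theorem. The last one says that a solution of $F(D^2v)=1$ in $B_r$ satisfies
\begin{equation}\label{eq:EK}
r|\nabla v|+r^2|D^2v|+r^{2+\alpha}[D^2v]_{C^\alpha(B_{r/2})}\leq C\big(\|v\|_{L^\infty(B_r)}+r^2\big)\quad\text{in }B_{r/2},
\end{equation}
with universal $C$ and $\alpha\in(0,1)$. We also use the Hopf lemma in the following form. If $w\geq0$ solves a linear equation in $B_R(y)$, then
\begin{equation}\label{eq:hopf}
w(x)\geq c\,w(y)\Big(1-\frac{|x-y|}{R}\Big)\quad\text{in }B_R(y),
\end{equation}
with $c$ universal. This comes from the Harnack inequality in $B_{R/2}(y)$ and the usual barrier $|x-y|^{-q}-R^{-q}$, with $q$ large.

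The difference of two solutions $v,\tilde v$ of $F(D^2v)=1$ solves the linear equation with coefficients
\begin{equation}\label{eq:coeff}
a^{ij}=\int_0^1F_{ij}\big((1-s)D^2v+sD^2\tilde v\big)\,ds.
\end{equation}
Passing to the limit in difference quotients, we see that the derivatives of a global solution $u$ satisfy
\[
L(\partial_eu)=0\quad\text{in }\Omega,\qquad\text{where }L:=F_{ij}(D^2u)\partial_{ij}.
\]

The next three propositions are known. We recall their proofs, which go back to \cite{Lee}, \cite{LS} and \cite{AC} respectively.

\begin{pro}\label{pro:basic}
Let $u$ be a global solution with $K\neq\emptyset$.

(1) The gradient $\nabla u$ vanishes on $K$ and has a universal Lipschitz constant in $\R^n$. For $x\in\Omega$ we have, with universal constants,
\begin{equation}\label{eq:reg}
u(x)\leq Cd(x)^2,\qquad[D^2u]_{C^\alpha(B_{d(x)/2}(x))}\leq Cd(x)^{-\alpha}.
\end{equation}

(2) A sequence of global solutions, each with a zero in $\overline B_1$, has a subsequence that converges to a global solution $U$ in $C^{1,\sigma}_{loc}(\R^n)$ for all $\sigma<1$. In any open set where the terms are eventually positive, the convergence is in $C^2_{loc}$ and $F(D^2U)=1$.

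(3) If $u$ is convex, $\Int K=\emptyset$ and $x_0\in K$, then $u=\frac12(x-x_0)^TA(x-x_0)$ with $A\geq0$ and $F(A)=1$.
\end{pro}

\begin{proof}
A test function that touches $u$ from above at a point of $K$ has a nonnegative Hessian there. Hence $0\leq F(D^2u)\leq1$ in $\R^n$, and the Harnack inequality in balls centered on $K$ gives $u\leq Cd^2$. Now \eqref{eq:EK} in $B_{d(x)}(x)$ gives \eqref{eq:reg}, as well as $|\nabla u|\leq Cd$ and $|D^2u|\leq C$ in $\Omega$. This proves (1), and (2) follows from the Arzel\`a--Ascoli theorem and stability.

In (3), the convex set $K$ has measure zero. Thus $u\in C^{1,1}$ solves $F(D^2u)=1$ almost everywhere, and therefore in the viscosity sense in $\R^n$ \cite{CCKS}. Letting $r\to\infty$ in \eqref{eq:EK} shows that $D^2u$ is constant.
\end{proof}

\begin{pro}\label{pro:convex}
If $F$ is convex, then every global solution with $K\neq\emptyset$ is convex.
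\end{pro}

\begin{proof}
Since $D^2u=0$ almost everywhere on $K$, it suffices to rule out that
\[
-m:=\inf\{\partial_{ee}u(x):x\in\Omega,\ |e|=1\}<0.
\]
Let $x_k$ be the points of a minimizing sequence. A subsequence of $d(x_k)^{-2}u(x_k+d(x_k)x)$ converges to a global solution $U$, and it does so in $C^2_{loc}(B_1)$. We have $D^2U\geq-mI$, and $\partial_{ee}U(0)=-m$ for some unit vector $e$. In particular $U(0)>0$.

As $F$ is convex, the second difference quotients of $U$ are supersolutions for the operator $F_{ij}(D^2U)\partial_{ij}$, locally in $\{U>0\}$. So is their limit $\partial_{ee}U$. By the strong maximum principle, $\partial_{ee}U=-m$ in the component of $\{U>0\}$ that contains $0$. Then $t\mapsto U(te)$ reaches zero with nonzero slope, which contradicts Proposition \ref{pro:basic}(1).
\end{proof}

\begin{pro}\label{pro:boundary}
Let $n\geq2$ and let $u$ be a convex global solution with $\Int K\neq\emptyset$. Near each of its points, $\partial K$ is a $C^{1,\sigma}$ graph for some $\sigma\in(0,1)$.
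\end{pro}

\begin{proof}
We use the classical boundary Harnack principle \cite{FGMS,DS,RT}: if two positive solutions of a linear equation above a Lipschitz graph vanish continuously on the graph, then their quotient is locally H\"older continuous up to the graph.

Let $z\in\partial K$ and $B_{2r}(y)\subset K$, and choose $e_n$ in the direction of $z-y$. Near $z$, the set $\Omega$ is the region above the graph of a concave, hence Lipschitz, function $g$. For $x\in B_r(z)$ and $e\in B_r(z-y)$, convexity gives $\partial_eu(x)\geq u(x)-u(x-e)=u(x)$. So these derivatives, and with them $\partial_nu$, are positive in $\Omega\cap B_r(z)$. Since such vectors $e$ span $\R^n$, the field $-\nabla_{x'}u/\partial_nu$ is H\"older continuous up to $\partial K$ near $z$. This field gives the slopes of the level sets $\{u=\eta\}$. They are therefore uniformly $C^{1,\sigma}$ graphs near $z$, and they converge to the graph of $g$ as $\eta\downarrow0$.
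\end{proof}

We turn to the two lemmas on linear equations. Each will be used twice in Section 4.

\begin{lemma}\label{lem:growth}
Let $n\geq2$, and let $w\geq0$ solve a linear equation in $\{|x|>R_0,\ x_n>-\frac34|x|\}$ for some $R_0>0$. Then $w(x)=O(|x|^{1-\beta})$ as $|x|\to\infty$ in $\{x_n\geq0\}$, where $\beta\in(0,1)$ is universal.
\end{lemma}

\begin{proof}
Put $\varphi(x):=|x|^{-\beta}(|x|+2x_n)$. We have $a^{ij}\partial_{ij}(|x|+2x_n)\geq(n-1)\lambda/|x|$, and every term in which a derivative falls on $|x|^{-\beta}$ carries a factor $\beta$. Hence
\[
a^{ij}\partial_{ij}\varphi\geq(\lambda-C\beta)|x|^{-1-\beta}\geq0
\]
for a small universal $\beta$. Let $k:=\varphi(2R_0e_n)$. The set $\{\varphi\geq k\}$ lies in $\{|x|\geq2R_0,\ x_n>-|x|/2\}$. For $R>3R_0$, let $m(R)$ be the minimum of $w$ on the cap $\{|x|=R,\ x_n\geq-R/2\}$. The maximum principle gives
\[
w\geq\frac{m(R)}{3R^{1-\beta}}\,(\varphi-k)\quad\text{in }\{\varphi>k\}\cap B_R.
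\]
Evaluating at $3R_0e_n$, we find $m(R)\leq CR^{1-\beta}$. By the Harnack inequality, $w\leq Cm(R)$ on the whole cap.
\end{proof}

The second lemma is a blow-down argument of a familiar kind; compare \cite[Section 5]{BDJK}.

\begin{lemma}\label{lem:liouville}
Let $\Sigma\subset\R^n$ be a linear subspace of codimension at least two, and let $a_0$ be a constant matrix. Let $w\in C(\R^n)$ satisfy $w\not\equiv0$ and $w=O(|x|^\theta)$ at infinity, where $0<\theta<1$. Assume that in each open set $E\Subset\R^n\setminus\Sigma$ the function $w(R\,\cdot)$ solves, for large $R$, a linear equation whose coefficients tend uniformly to $a_0$ as $R\to\infty$. Then there are $R_k\to\infty$ such that the functions
\[
w_k(x):=\frac{w(R_kx)}{\sup_{B_{R_k}}|w|}
\]
converge to a constant, locally uniformly in $\R^n\setminus\Sigma$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(\theta,1)$. The function $R\mapsto R^{-\sigma}\sup_{B_R}|w|$ is continuous, is eventually positive, and tends to zero. Let $R_k$ maximize it on $[k,\infty)$. Then $|w_k(x)|\leq\max(1,|x|^\sigma)$. By the H\"older estimate and stability, a subsequence converges locally uniformly in $\R^n\setminus\Sigma$ to a solution $W$ of $a_0^{ij}\partial_{ij}W=0$ with the same bound. After a linear change of variables, $W$ is harmonic. A subspace of codimension at least two is polar, hence removable for locally bounded harmonic functions. So $W$ extends to an entire harmonic function of sublinear growth, which is constant.
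\end{proof}

\section{An unbounded coincidence set is slender}

In this section $n\geq2$, and $u$ is a convex global solution with $0\in K$ for which (v) fails. Consider the cone
\[
\cC:=\{e\in\R^n:\partial_eu\geq0\text{ in }\R^n\}.
\]
The failure of (v) means that $\cC\cap(-\cC)=\{0\}$. Moreover,
\begin{equation}\label{eq:recession}
e\in\cC\iff-te\in K\text{ for all }t>0.
\end{equation}
Indeed, $e\in\cC$ gives $u(-te)\leq u(0)=0$. For the converse, divide the inequality $0=u(-te)\geq u(x)-\nabla u(x)\cdot(x+te)$ by $t$ and let $t\to\infty$.

\begin{lemma}\label{lem:lower}
Let $e\in\cC\setminus\{0\}$ and $M_e(R):=\sup_{B_R}\partial_eu$. There is $c>0$ such that
\begin{equation}\label{eq:lower}
\partial_eu\geq c\,\frac{M_e(R)}{R}\,d\quad\text{in }B_R,\qquad\text{for all }R\geq1.
\end{equation}
In particular, $\partial_eu>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Write $h=\partial_eu$. Both $h$ and $d$ are nondecreasing in the direction $e$: the first because $u$ is convex, the second because $K-te\subseteq K$ for $t>0$. Since $-e\notin\cC$, \eqref{eq:recession} shows that $d(te)>0$ for some $t>0$. As $d$ is convex and $d(0)=0$, we can fix $N>0$ with $d(NRe)\geq3R$ for all $R\geq1$. The ball $B:=B_{2R}(NRe)$ then lies in $\{d\geq R\}$, and the monotonicity of $h$ gives $M_e(R)\leq\sup_Bh$.

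Let $x\in B_R\cap\Omega$, so that $0<d(x)<R$. Let $z$ be the point of $K$ nearest to $x$, and put $y:=z+R(x-z)/d(x)$. Since $K$ is convex, $d(y)=R$. Also $|x-y|=R-d(x)$, so $|y|<2R$. The segment from $y$ to $y+NRe$ stays in $\{d\geq R\}$ and ends in $B$. A Harnack chain, with a number of balls independent of $R$, therefore gives
\[
h(y)\geq c\sup_Bh\geq cM_e(R).
\]
Now \eqref{eq:lower} follows from \eqref{eq:hopf} in $B_R(y)\subset\Omega$. Finally $h\not\equiv0$, so $M_e(R)>0$ for large $R$.
\end{proof}

\begin{thm}\label{thm:ray}
Any two nonzero vectors of $\cC$ are positive multiples of each other.
\end{thm}

\begin{proof}
\textit{Step 1.} We recall a classical argument; see \cite{Ca} and \cite[Lemma 6.1]{CL}. Let $\varepsilon:=\lambda/(8n\Lambda^2)$ and $w=\partial_\xi u$ with $\xi\in\R^n$. Then
\begin{equation}\label{eq:improve}
w\geq u-\varepsilon R^2\ \text{ in }B_R\quad\Longrightarrow\quad w\geq u\ \text{ in }B_{R/2}.
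\end{equation}
Indeed, $D^2u\geq0$ gives $Lu\geq\lambda\Delta u\geq(\lambda/\Lambda)F(D^2u)=\lambda/\Lambda$ in $\Omega$. So for $x_0\in B_{R/2}\cap\Omega$, the function $w-u+4\varepsilon|x-x_0|^2$ is a supersolution for $L$ in $B_R\cap\Omega$. It is nonnegative on $K$ and on $\partial B_R$, hence at $x_0$.

\textit{Step 2.} Let $e,f\in\cC\setminus\{0\}$ and let $R$ be large. In $B_R$ we have $u\leq Cd^2\leq CRd$, so \eqref{eq:lower} gives $u\leq C_1R^2\partial_eu/M_e(R)$, with $C_1$ independent of $R$. Thus \eqref{eq:improve} applies to
\[
w=C_1R^2\frac{\partial_eu}{M_e(R)}-\varepsilon R^2\frac{\partial_fu}{M_f(R)}
\]
and shows that $w\geq0$ in $B_{R/2}$. Since $e$ and $f$ can be exchanged,
\[
c\,\frac{M_e(R)}{M_f(R)}\leq\frac{\partial_eu}{\partial_fu}\leq C\,\frac{M_e(R)}{M_f(R)}\quad\text{in }B_{R/2}\cap\Omega.
\]
The values of $\partial_eu/\partial_fu$ at any two points of $\Omega$ therefore differ by a factor of at most $C/c$. Consequently
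\[
\kappa(e,f):=\inf_\Omega\frac{\partial_eu}{\partial_fu}>0\qquad\text{for all }e,f\in\cC\setminus\{0\}.
\]
The vector $\tilde e:=e-\kappa(e,f)f$ belongs to $\cC$ and satisfies $\inf_\Omega\partial_{\tilde e}u/\partial_fu=0$. Hence $\tilde e=0$.
\end{proof}

\begin{cor}\label{cor:slender}
If $K$ is unbounded, then $u\in\mathcal G_\infty$. After a translation and a rotation, (iv)(a) and the first two limits in \eqref{eq:limits} hold, and
\begin{equation}\label{eq:direction}
x/|x|\to-e_n\quad\text{as }|x|\to\infty,\ x\in K.
\end{equation}
\end{cor}

\begin{proof}
If $x_k\in K$, $|x_k|\to\infty$ and $x_k/|x_k|\to-e$, then the closed convex set $K$ contains the ray $\{-te:t>0\}$, and so $e\in\cC$. By Theorem \ref{thm:ray}, $\cC$ is a single ray, which we take to be $[0,\infty)e_n$. This gives $u\in\mathcal G_\infty$ and \eqref{eq:direction}. By \eqref{eq:direction}, $x_n$ attains its maximum on $K$, and we move the origin to a maximum point. Together with Lemma \ref{lem:lower}, this proves (a).

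The sets $K_t$, $t\geq0$, are compact and convex, contain $0$, and increase with $t$. By \eqref{eq:direction}, $\diam K_t=o(t)$. Suppose that $\diam K_t\leq\rho_0$ for all $t$, and fix $x'$ with $|x'|=\rho_0+1$. Then $d(x',-t)\geq1$, so \eqref{eq:lower} with $R=2t$ yields
\[
\partial_nu(x',-t)\geq c/t\qquad\text{for all large }t.
\]
Integration gives $u(x',-t)\to-\infty$, which is impossible. Hence $\diam K_t\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:concave}}

\begin{lemma}\label{lem:blowdown}
Let $u$ be as in Corollary \ref{cor:slender}, in the coordinates chosen there. There is a polynomial $p(x)=\frac12x'^TA_{n-1}x'$, with $A_{n-1}>0$ and $F(A_{n-1}\oplus0)=1$, such that
\begin{equation}\label{eq:rate}
|u(x)-p(x)|\leq C(1+|x|)^{2-\delta}\quad\text{in }\R^n,
\end{equation}
where $\delta\in(0,1)$ is universal. In particular, (iv)(b) holds.
\end{lemma}

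\begin{proof}
\textit{Step 1. The Hessian has a limit.} By \eqref{eq:direction}, Lemma \ref{lem:growth} applies to $\partial_nu$. Since $\partial_nu$ is nondecreasing in $x_n$, we obtain
\begin{equation}\label{eq:axial}
0\leq\partial_nu\leq C(1+|x|)^{1-\beta}\quad\text{in }\R^n.
\end{equation}
Let $Q:=\{x_n\geq|x|/2\}$. Take $x\in Q$ with $R:=|x|\geq1$, and let $0\leq t\leq R$. We have $d\geq R/2$ at $x$ and at $x+te_n$. By \eqref{eq:axial} and \eqref{eq:reg}, the function $g:=u(\cdot+te_n)-u$ satisfies $|g|\leq CR^{2-\beta}$ and $[D^2g]_{C^\alpha}\leq CR^{-\alpha}$ in $B_{R/4}(x)$. Taylor's formula for second differences with step $r\leq R/4$ gives
\[
|D^2g(x)|\leq C\big(r^{-2}R^{2-\beta}+r^\alpha R^{-\alpha}\big).
\]
With $r=\frac14R^{1-\beta/3}$ and $\delta:=\alpha\beta/3$, this becomes
\[
|D^2u(x+te_n)-D^2u(x)|\leq C|x|^{-\delta}\qquad\text{for }0\leq t\leq|x|.
\]
Apply this inequality at $x$ and at the points $x+2^jRe_n\in Q$, $j\geq0$, whose norms are at least $2^jR$. Summing a geometric series, we see that $A:=\lim_{t\to\infty}D^2u(x+te_n)$ exists and that
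\begin{equation}\label{eq:hessian}
|D^2u(x)-A|\leq C|x|^{-\delta}.
\end{equation}
By \eqref{eq:reg}, $A$ does not depend on $x$. Clearly $A\geq0$ and $F(A)=1$. As $D^2u$ is bounded, \eqref{eq:hessian} holds in all of $Q\setminus\{0\}$.

\textit{Step 2. Proof of \eqref{eq:rate}.} Put $p:=\frac12x^TAx$. Integrating \eqref{eq:hessian} twice along rays from the origin gives \eqref{eq:rate} in $Q$. Since $u(te_n)=O(t^{2-\beta})$ by \eqref{eq:axial}, we have $e_n^TAe_n=0$. Because $A\geq0$, it follows that $A=A_{n-1}\oplus0$. For arbitrary $x$, the point $y=x+4|x|e_n$ lies in $Q$. Moreover $p(y)=p(x)$ and $|u(y)-u(x)|\leq C(1+|x|)^{2-\beta}$. Thus \eqref{eq:rate} holds everywhere.

By Proposition \ref{pro:basic}(2), $u_r\to p$ in $C^{1,\sigma}_{loc}(\R^n)$ for all $\sigma<1$. In view of \eqref{eq:direction}, the convergence also holds in $C^2_{loc}(\R^n\setminus\R e_n)$.

\textit{Step 3. $A_{n-1}>0$.} For $n=2$ this follows from $F(A)\neq F(0)$. Let $n\geq3$, and suppose that $Ae=0$ for a unit vector $e\perp e_n$. The function $w:=\partial_eu$ is not identically zero, because (v) fails. Convexity, \eqref{eq:rate} and the identity $p(x\pm Re)=p(x)$ give
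\[
R|w(x)|\leq\max_\pm\big(u(x\pm Re)-u(x)\big)\leq CR^{2-\delta}\qquad\text{for }x\in B_R,\ R\geq1.
\]
The coefficients of the equation for $w(R\,\cdot)$ are $F_{ij}(D^2u_R)$, and they tend to $F_{ij}(A)$ away from $\Sigma:=\R e_n$. By Lemma \ref{lem:liouville}, the functions $w_k$ converge to a constant, locally uniformly away from $\Sigma$. Since $u$ is convex,
\[
w_k(x-2e)\leq w_k(x)\leq w_k(x+2e).
\]
The closed balls $\overline B_1(\pm2e)$ miss $\Sigma$, so $w_k$ converges to that constant uniformly in $B_1$. This is incompatible with $w_k(0)=0$ and $\sup_{B_1}|w_k|=1$.
\end{proof}

The next lemma does not involve $u$, and it will be applied in dimension $n-1$. The use of the Hopf lemma at the end of its proof follows \cite{EW} and \cite[Lemma 2.5]{CL}.

\begin{lemma}\label{lem:unique}
Let $n\geq2$ and $p=\frac12x^TAx$, where $A>0$ and $F(A)=1$. Let $\mathcal V$ be the set of convex global solutions $v$ with $v\leq p$.

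(1) If $v\in\mathcal V$ and $\Int K(v)=\emptyset$, then $v=p$.

(2) At most one $v\in\mathcal V$ satisfies $\diam K(v)=1$.
\end{lemma}

\begin{proof}
Every $v\in\mathcal V$ vanishes at the origin. In (1), Proposition \ref{pro:basic}(3) gives $v=\frac12x^TBx$ with $B\leq A$ and $F(B)=F(A)$. Hence $B=A$ by (H1).

For (2), let $v\in\mathcal V$ and $\diam K(v)=1$. Any subsequential limit of $v_R$ as $R\to\infty$ lies in $\mathcal V$ and solves $F(D^2\cdot)=1$ away from the origin. Its coincidence set has no interior, so it equals $p$. Thus $v_R\to p$ in $C^2_{loc}(\R^n\setminus\{0\})$. Furthermore, $p-v\geq0$ solves a linear equation outside $\overline B_1$. Lemma \ref{lem:growth} and its reflection in $\{x_n=0\}$ give $p-v=O(|x|^{1-\beta})$.

Suppose that $\tilde v\neq v$ is a second such solution, and put $w:=\tilde v-v$. By the preceding paragraph and \eqref{eq:coeff}, Lemma \ref{lem:liouville} applies with $\Sigma=\{0\}$. In $\{w>0\}$ we have $\tilde v>0$, so $\tilde v$ is of class $C^2$ there and $F(D^2\tilde v)=1\geq F(D^2v)$. The symmetric statement holds in $\{w<0\}$. The maximum principle therefore gives
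\begin{equation}\label{eq:max}
\sup_{B_R}w^\pm=\max_{\partial B_R}w^\pm\qquad\text{for all }R>0.
\end{equation}
Hence $\max_{\partial B_1}|w_k|=1$, and the constant limit of $w_k$ is $1$ or $-1$. After exchanging $v$ and $\tilde v$ if necessary, it is $1$. Then $w>0$ on $\partial B_{R_k}$ for large $k$, and \eqref{eq:max} yields $w\geq0$ in $\R^n$. In particular $K(\tilde v)\subseteq K(v)$.

In the connected set $\R^n\setminus K(v)$ the function $w$ solves a linear equation, so it is positive there. Suppose that $z\in K(\tilde v)\cap\partial K(v)$. Then $w(z)=0$ and $\nabla w(z)=0$. This contradicts \eqref{eq:hopf} in a ball that touches the convex set $K(v)$ from outside at $z$. So the compact set $K(\tilde v)$ lies in $\Int K(v)$, and the two sets cannot have the same diameter.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $u$ be as in Lemma \ref{lem:blowdown}, and let $n\geq3$. As $t\to\infty$, the sets $S_t:=K_t/\diam K_t$ converge in the Hausdorff distance to a compact convex set $S\subset\R^{n-1}$. This set has interior points and depends only on $F$ and $A_{n-1}$.
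\end{lemma}

\begin{proof}
Write $\rho=\diam K_t$ and $V^t(x):=\rho^{-2}u(\rho x-te_n)$. Since $\partial_nu\geq0$ and $\rho\to\infty$,
\[
0\leq V^t\leq u_\rho\to p.
\]
By Proposition \ref{pro:basic}(2) and the Blaschke selection theorem, every sequence $t\to\infty$ has a subsequence along which $V^t\to V$ and $S_t\to S$. Here $V$ is a convex global solution with $V\leq p$, and $S$ is a compact convex set of diameter $1$.

On each line parallel to $e_n$, the function $V$ is convex and bounded, hence constant. So $V(x)=v(x')$, where $v\leq p$ is a convex global solution in $\R^{n-1}$ for the operator $G(M):=F(M\oplus0)$. This operator inherits all our hypotheses on $F$.

We claim that $K(v)=S$. Clearly $v=0$ on $S$. In particular $v\neq p$, because $A_{n-1}>0$. By Lemma \ref{lem:unique}(1), the convex set $K(v)$ has interior points, so it is the closure of its interior. On the other hand, $V^t(x',x_n)\geq V^t(x',0)>0$ whenever $x'\notin S_t$ and $x_n>0$. Proposition \ref{pro:basic}(2) then gives $G(D^2v)=1$ outside $S$. As $G(0)=0$, we get $\Int K(v)\subseteq S$, and the claim follows.

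By Lemma \ref{lem:unique}(2), $v$ is determined by $G$ and $A_{n-1}$, and so is $S=K(v)$. In particular the limit $S$ is the same for all subsequences.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:concave}]
The solution $u$ is convex, by Proposition \ref{pro:convex} in the first theorem and by hypothesis in the second. Since $\Gamma(u)\neq\emptyset$, the closed convex set $K$ is neither empty nor all of $\R^n$. Assume that (v) fails.

Suppose first that $K$ is bounded. If it has no interior, Proposition \ref{pro:basic}(3) gives (i), with $A>0$ because $K=x_0+\ker A$ is bounded. If it has interior points, we obtain (ii): for $n=1$ the set $K$ is an interval, and for $n\geq2$ we cover $\partial K$ by finitely many of the graphs from Proposition \ref{pro:boundary}.

Now let $K$ be unbounded. If $n=1$, we may take $K=(-\infty,0]$. Then $u(0)=u'(0)=0$, and on $(0,\infty)$ the second derivative $u''$ is the unique root $\gamma$ of $F(\gamma)=1$. By (H1) and (H2), $\lambda\gamma\leq1\leq\Lambda\gamma$. This is (iii).

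If $n\geq2$, Corollary \ref{cor:slender} and Lemma \ref{lem:blowdown} give all of (iv) except the third limit in \eqref{eq:limits}. For $n=2$ the sets $K_t$ are intervals, and $C_*=1$. For $n\geq3$ we use that $\MD$ is continuous in the Hausdorff distance. Lemma \ref{lem:sections} then gives
\[
\frac{\diam K_t}{\MD(K_t)}=\frac1{\MD(S_t)}\to\frac1{\MD(S)}=:C_*,
\]
and this number is finite and depends only on $F$ and $A_{n-1}$.
\end{proof}

\end{document}
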